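\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
{\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remarks}[definition]{Remarks}
\newtheorem{examples}[definition]{Examples}}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{main}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\renewcommand\theenumi{\alph{enumi}}
\renewcommand\labelenumi{\rm\theenumi)}

\begin{document}

\begin{center}
{\Large\bf Maximal regularity of a Laplacian forces\\ a singular foliation of finite type}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
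Let $X_1,\dots,X_m$ be arbitrary smooth real vector fields on a manifold. We prove that $\Delta=\sum X_j^*X_j$ satisfies the maximal $L^2$ estimates of all orders if and only if, locally, every iterated bracket is a combination with bounded coefficients of a fixed finite set of brackets. Up to the regularity of these coefficients, the finiteness assumption behind the pseudodifferential calculus of a singular foliation is therefore necessary. In particular, $\Delta$ is maximally hypoelliptic if and only if H\"ormander's condition holds.
\end{abstract}

\section*{Introduction}

In \cite{AS2}, Androulidakis and Skandalis built a pseudodifferential calculus for a singular foliation, that is, a locally finitely generated module of vector fields closed under brackets. If $X_1,\dots,X_m$ generate the module, the Laplacian $\Delta=\sum X_j^*X_j$ has a parametrix, so its inverse gains two derivatives along the $X_j$. The same gain occurs when the brackets of the $X_j$ span the tangent bundle, by the theorem of Rothschild and Stein \cite{RS}. For such vector fields, Androulidakis, Mohsen and Yuncken \cite{AMY} extended the calculus and proved the Helffer--Nourrigat conjecture \cite{HN}.

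These theories all start from a finiteness assumption on the brackets. Some of their conclusions survive without it: $\Delta$ may be hypoelliptic although H\"ormander's condition fails \cite{Fe,Ch}. Here we determine exactly when the gain of two derivatives survives.

\medskip
Let $M$ be a manifold of dimension $n$ with a positive smooth density, and let $X_1,\dots,X_m$ be any smooth real vector fields on $M$. Write $X^\alpha$ for a product of $|\alpha|$ of them, $X_I=[X_{i_1},[X_{i_2},\dots]]$ for a bracket of length $|I|$, and
\[
\|u\|_p^2=\sum_{|\alpha|\le p}\|X^\alpha u\|_{L^2}^2 .
\]

\begin{main}
The following are equivalent.
\begin{enumerate}
\item The Laplacian is \emph{maximal}: for every compact $K\subset M$ and every integer $p\ge0$ there is $C$ such that
\[
\|u\|_{p+2}\le C\big(\|\Delta u\|_p+\|u\|_0\big)\qquad\text{for all smooth $u$ supported in $K$.}
\]
\item The family is \emph{of finite type}: every point has a neighborhood $U$ and an integer $r$ such that each bracket $X_J$ is, on $U$, a linear combination with bounded coefficients of the $X_I$ with $|I|\le r$.
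\end{enumerate}
\end{main}

In b) the coefficients need not be continuous, and their bound may depend on $J$. A singular foliation is the case $r=1$ with smooth coefficients. We deduce:
\begin{itemize}
\item If $\Delta$ is maximal, the brackets span the tangent spaces of the orbits. The $X_j$ thus define a singular foliation, and satisfy H\"ormander's condition along each leaf with a locally bounded step.
\item $\Delta$ is maximal and hypoelliptic if and only if H\"ormander's condition holds. This is a converse to the theorem of Rothschild and Stein.
\item Outside finite type there is no pseudodifferential calculus in which the $X_j$ have order one and $\Delta$ has a parametrix of order $-2$.
\end{itemize}

\medskip
The main point is a)$\Rightarrow$b). It was known that a gain of ordinary Sobolev regularity forces the bracket condition \cite{FP}, but a) asserts no such gain. The closest converse that we know concerns Lie groups of polynomial growth: by ter Elst, Robinson and Sikora \cite{ERS}, the global second order Riesz transforms are bounded on $L^2$ exactly when the group is a local direct product of a compact group and a nilpotent one. For b)$\Rightarrow$a) we follow the scaling method of Nagel, Stein and Wainger \cite{NSW}, as developed by Street \cite{St1,St2}. The use of maximal minors of brackets, throughout the paper, also comes from \cite{NSW}.

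Here is the idea of the converse. If finite type fails, some direction opens abruptly near the edge of a control ball. Heat arriving there is diluted in that direction, so the edge acts as an absorbing wall. By Harnack's inequality, a positive solution decays at the wall no faster than a fixed power of the distance. The maximal estimates would make it vanish there to every order.

\medskip
The sections are as follows.
\begin{itemize}
\item Section 1 collects local tools.
\item Section 2 attaches $n$ widths to a point and a scale. The proof will control them one at a time.
\item Section 3 transfers the maximal estimates to an elliptic regularization.
\item Section 4 contains the main estimate, which bounds long brackets by short ones up to the boundary of a ball.
\item Section 5 proves the theorem, and Section 6 gives applications and examples.
\end{itemize}

\section{Local tools}

We write $Q(\eta)$ for the cube $(-\eta,\eta)^n$.

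\subsection{Canonical coordinates}

Let $\cY=(Y_a)$ be a finite family of smooth vector fields spanning the tangent bundle of an open subset of $\R^n$. It defines a Riemannian metric $g$, with dual metric $\sum Y_a\otimes Y_a$. Equivalently, $|v|_g=\min\{|c|:\ v=\sum c_aY_a\}$. The next statement is a form of results of \cite{NSW,TW,St1,SS}, whose proof we recall.

\begin{proposition}\label{chart}
Suppose that the unit $g$-ball $D$ centered at $z$ is relatively compact, and that for some $L\ge1$:
\begin{itemize}
\item the Euclidean first derivatives of the $Y_a$ are bounded by $L$;
\item the iterated brackets of at most four $Y_a$ have $g$-norm at most $L$ on $D$;
\item $|\det(Y_1,\dots,Y_n)(z)|$ is at least $1/L$ times every $n\times n$ minor of $\cY$ at $z$.
\end{itemize}
If $\eta$ is small enough, in terms of $n$, $\#\cY$ and $L$, then $\Phi(t)=\exp(\sum_{i\le n}t_iY_i)z$ is a diffeomorphism of $Q(\eta)$ onto an open subset of $D$, and:
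\begin{enumerate}
\item the matrix $(\Phi^*Y_1,\dots,\Phi^*Y_n)$ is within $1/2$ of the identity, $\Phi^*g$ is comparable with the Euclidean metric, and $|\det d\Phi|$ is comparable with $|\det(Y_1,\dots,Y_n)(z)|$;
\item for $N\ge2$, the $C^N$ norms of all the $\Phi^*Y_a$ are bounded in terms of $L$ and of the $g$-norms on $D$ of the brackets of at most $N+2$ members of $\cY$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $[Y_a,Y_b]=\sum_e c_{ab}^eY_e$ with $c_{ab}^e=g([Y_a,Y_b],Y_e)$. For any vector fields $Y,V,W$,
\begin{multline*}
Y\,g(V,W)=g([Y,V],W)+g(V,[Y,W])\\
-\sum_e\Big(g([Y,Y_e],V)\,g(Y_e,W)+g(Y_e,V)\,g([Y,Y_e],W)\Big).
\end{multline*}
So the $\cY$-derivatives of order at most $N$ of the $c_{ab}^e$ are bounded.

The $Y_b$-derivative of a minor is that minor times $\operatorname{div}Y_b$, plus a combination of minors with coefficients $c_{ab}^e$. On a ball of fixed small radius, $\det(Y_1,\dots,Y_n)$ therefore remains comparable with its value at $z$ and with the largest minor. By Cramer's rule, $Y_a=\sum_{i\le n}b_a^iY_i$ and $[Y_i,Y_j]=\sum_{e\le n}\gamma_{ij}^eY_e$ there, and $b,\gamma$ have bounded $\cY$-derivatives up to order $N$.

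Write $\partial_j\Phi=\sum_iH_{ij}\,Y_i\circ\Phi$. Equality of mixed derivatives of $\Phi(\tau t)$ shows that $\Theta(\tau)=\tau H(\tau t)$ solves
\[
\Theta'=1-\Gamma\Theta,\qquad \Theta(0)=0,\qquad \Gamma_{ej}=\sum_it_i\,\gamma_{ij}^e(\Phi(\tau t)).
\]
Hence $H=1+O(|t|)$. If $H$ is bounded in $C^p$ with $p<N$, then $\gamma\circ\Phi$ is bounded in $C^{p+1}$, and by this equation so is $H$. Since $(\Phi^*Y_1,\dots,\Phi^*Y_n)=H^{-1}$, we get a) and b) on a cube of fixed size.

Suppose that $\Phi(t)=\Phi(t')$ with $t\ne t'$ in $Q(\eta)$. The inverse function theorem gives $t'=\exp(\sum v_i\Phi^*Y_i)t$ with $0<|v|\le C\eta$. Then $\sum v_iY_i$ has a nonconstant orbit $\omega$ of period $1$. But $\int_0^1\omega'=0$, so $\sup|\omega'|\le\sup|\omega''|\le C\eta\sup|\omega'|$. This is absurd for small $\eta$ (cf.\ \cite{Yo}).
\end{proof}

We call $\Phi$ a \emph{chart} of $\cY$ at $z$, with \emph{frame} $(Y_1,\dots,Y_n)$ and \emph{core} $\Phi(Q(\eta/2))$. The core contains a $g$-ball of fixed radius around $z$.

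\subsection{H\"ormander systems with uniform constants}

We use the following classical facts.

\begin{proposition}\label{classical}
Let $V_1,\dots,V_\mu$ be smooth real vector fields on $Q(\eta)$, bounded by $L$ in $C^{r+1}$. Assume that at each point $n$ of their brackets of length at most $r$ have a determinant at least $1/L$ in absolute value. Let $\cL=\sum V_j^*V_j$, with adjoints taken for a smooth density between $1/L$ and $L$. With constants depending only on $n,\mu,r,\eta,L$:
\begin{enumerate}
\item every point of a fixed neighborhood of $0$ is joined to $0$ in $Q(\eta)$ by a curve of length less than $1$ for the control distance of the $V_j$;
\item if $u\ge0$ is smooth and $\cL u+u\ge0$, then $\int_{Q(\eta/2)}u\le C\inf_{Q(\eta/2)}u$;
\item for every $p$ there is $N$ such that $\|u\|_{H^p(Q(\eta/2))}\le C\sum_{j\le N}\|\cL^ju\|_{L^2(Q(\eta))}$ for smooth $u$. Here $C$ also depends on $p$ and on bounds for finitely many derivatives of the $V_j$ and of their divergences.
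\end{enumerate}
\end{proposition}

Chow's theorem, the doubling property \cite{NSW} and the Poincar\'e inequality \cite{Je} are proved with this dependence of constants in \cite{BBP}. They give a), and they give the weak Harnack inequality b) by Moser's iteration \cite{Sa}. (To remove the zero order term, multiply $u$ by the cosine of an extra variable.) Statement c) is the iterated subelliptic estimate \cite{Ho,Ko}.

\subsection{An inequality along a flow}

\begin{lemma}\label{flow}
Let $b$ be a vector field on a cube $Q(\eta)$ of any dimension, with $|b|+|\nabla b|\le L$. There is $C$, depending only on the dimension, $\eta$ and $L$, such that for $0<\kappa\le1$ and real smooth $v$,
\[
\int_{Q(\kappa\eta/2)}|b|\,v^2\le C\kappa\int_{Q(\eta)}\big(v^2+|b\cdot\nabla v|^2\big).
\]
\end{lemma}

\begin{proof}
Put $P=Q(\kappa\eta/2)$ and $\beta=|b(0)|$. The inequality is clear if $\beta\le C_1\kappa$. Assume $\beta>C_1\kappa$, with $C_1$ large. For a fixed small time $\tau_0$, the flow $\varphi_\tau$ of $b$ started in $P$ stays in $Q(\eta)$, has Jacobian comparable with $1$, and has velocity within $\beta/2$ of $b(0)$. So, for any $z'$, the set of $\tau\in[0,\tau_0]$ with $z'\in\varphi_\tau(P)$ has diameter at most $C\kappa/\beta$. For $z\in P$,
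\[
v(z)^2\le C\int_0^{\tau_0}\big(v^2+|b\cdot\nabla v|^2\big)(\varphi_\tau z)\,d\tau .
\]
Integrate over $P$, change variables to $z'=\varphi_\tau z$, and use $|b|\le2\beta$ on $P$.
\end{proof}

\section{The widths of a family of vector fields}

Both conditions of the theorem are local. Indeed $\|u\|_1^2=\|u\|_0^2+\langle\Delta u,u\rangle$, so by induction maximality is equivalent to the estimates
\begin{equation}\label{weak}
\|u\|_{p+2}\le C\big(\|\Delta u\|_p+\|u\|_{p+1}\big),\qquad p\ge0,
\end{equation}
and these are stable under partitions of unity. Until the end of Section 5 we thus work on a ball $\Omega\subset\R^n$. The coordinates are chosen so that the density is Lebesgue measure, and the $X_j$ are bounded with all their derivatives.

The constants implied by $\lesssim$ and $\approx$ never depend on points, scales or functions. They may depend on the lengths of the brackets and words that occur.

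\subsection{Definition and first properties}

\begin{definition}
For $x\in\Omega$, $0<s\le1$ and $l\ge1$, let $T_l(x,s)$ be the matrix with columns $s^{|I|}X_I(x)$, $|I|\le l$. The \emph{widths} $w_1^l(x,s)\ge\dots\ge w_n^l(x,s)$ are the eigenvalues of $(T_lT_l^t)^{1/2}$. We denote by $\Lambda_i^l(x,s)$ the largest norm of an exterior product of $i$ columns of $T_l(x,s)$, and put $\Lambda_0^l=1$.
\end{definition}

By the Cauchy--Binet formula, $\Lambda_i^l\approx w_1^l\cdots w_i^l$. The widths increase with $l$, and for $0<\sigma\le1$,
\begin{equation}\label{scal}
\begin{gathered}
w_i^l(x,s)\lesssim s,\qquad |w_i^l(x,s)-w_i^l(y,s)|\lesssim|x-y|,\\
\sigma^lw_i^l(x,s)\le w_i^l(x,\sigma s)\le\sigma w_i^l(x,s).
\end{gathered}
\end{equation}
Consider a curve $\gamma:[0,1]\to\Omega$ with
\begin{equation}\label{curve}
\gamma'=\sum_{|I|\le p}a_I(\tau)\,s^{|I|}X_I(\gamma)+e(\tau),\qquad |a|\le1 .
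\end{equation}
The derivative of a multivector field $\omega$ along a vector field differs from its Lie derivative by $O(|\omega|)$. Hence, almost everywhere,
\begin{equation}\label{der}
\Big|\frac d{d\tau}\Lambda_i^l(\gamma,s)\Big|\lesssim\Lambda_i^{l+p}(\gamma,s)+|e|\,\Lambda_{i-1}^l(\gamma,s).
\end{equation}

\subsection{The induction hypothesis}

For $1\le q\le n$, consider the following property.
\begin{quote}
$(H_q)$\quad For every $\Omega'\Subset\Omega$ there is $r$ such that $w_i^l(x,s)\lesssim w_i^r(x,s)$ for all $l\ge r$, $i\le q$, $x\in\Omega'$ and $s\le1$.
\end{quote}
It is equivalent to require $\Lambda_i^l\lesssim\Lambda_i^r$ for $i\le q$. Property $(H_1)$ always holds with $r=1$, because $|[X_j,V]|\lesssim|X_j|+|V|$ gives $|X_I|\lesssim\max_j|X_j|$.

Assume $(H_q)$, fix $\Omega'$ and $r$, and write $w_i=w_i^r$. The next two lemmas concern points and curves of $\Omega'$.

\begin{lemma}\label{shadow}
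Let $\gamma$ satisfy \eqref{curve} with $p=r$ and $|e|\le\delta$. Let $\gamma_0$ be the curve with the same origin $z$, the same $a$, and $e=0$. Then $|\gamma-\gamma_0|\lesssim\delta$, and for $i\le q$,
\[
w_i(\gamma_0,s)\approx w_i(z,s),\qquad C^{-1}w_i(z,s)-C\delta\le w_i(\gamma,s)\le Cw_i(z,s)+C\delta .
\]
\end{lemma}

\begin{proof}
The first assertion is Gronwall's lemma. By \eqref{der}, $(H_q)$ and Gronwall's lemma again, each $\Lambda_i^r$ with $i\le q$ varies along $\gamma_0$ by a bounded factor. So does $w_i$. We conclude by \eqref{scal}.
\end{proof}

For $\delta>0$, let $\cY(s,\delta)$ be the family made of the $s^{|I|}X_I$ with $|I|\le r$ and of $\delta\partial_1,\dots,\delta\partial_n$. Write $|\cdot|_{s,\delta}$ for its Riemannian norm and $D(z,s,\delta)$ for the unit ball centered at $z$. The largest minor of this family is comparable with $\prod_i(w_i^2+\delta^2)^{1/2}$.

\begin{lemma}\label{compare}
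Let $l\ge r$. If $w_{q+1}^l(x,s)\lesssim\delta$, or if $q=n$, then $|s^{|J|}X_J(x)|_{s,\delta}\lesssim1$ for $|J|\le l$.
\end{lemma}

\begin{proof}
Put $G_l=T_lT_l^t+\delta^2$. We have $G_r\le G_l$, and the assumptions give $\det G_l\lesssim\det G_r$. Thus $G_l\lesssim G_r$. A column $v$ of $T_l$ satisfies $vv^t\le G_l$, so $|v|_{s,\delta}^2=v^tG_r^{-1}v\lesssim1$.
\end{proof}

Let $\delta\lesssim1$. An iterated bracket of $N$ members of $\cY(s,\delta)$ is either $\delta$ times a bounded vector field, or a combination with bounded constant coefficients of the $s^{|J|}X_J$, $|J|\le Nr$. So Lemma \ref{compare} supplies the bracket bounds needed in Proposition \ref{chart}.

\section{Elliptic regularization}

For $0<\eps\le1$, put $E_i=\eps\partial_i$. Let $A$ be the Friedrichs extension in $L^2(\Omega)$ of the elliptic operator $\Delta-\sum E_i^2$. Its semigroup and its resolvent preserve positivity, and the elements of $\bigcap_j\operatorname{dom}A^j$ are smooth.

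An \emph{operator of order $p$} is a combination of words of length at most $p$ in the $X_j$ and $E_i$, whose coefficients are bounded with all their derivatives uniformly in $\eps$.

\begin{lemma}\label{reg}
Assume that $\Delta$ is maximal, and let $U\Subset\Omega$. For $0<\eps,\rho\le1$ and $u\in\bigcap_j\operatorname{dom}A^j$,
\[
\rho^{|\alpha|}\|X^\alpha u\|_{L^2(U)}\lesssim\sum_{j\le|\alpha|}\|(\rho^2A)^ju\|_{L^2(\Omega)} .
\]
\end{lemma}

\begin{proof}
Let $[u]_p$ be defined like $\|u\|_p$, with words in the $X_j$ and $E_i$. We first show by induction on $p$ that, for $u$ supported in a fixed compact set,
\begin{equation}\label{regeq}
[u]_{p+2}\lesssim[Au]_p+[u]_{p+1}.
\end{equation}
The commutator $[E_i,X_j]$ is a combination of $E_1,\dots,E_n$, and $[A,E_i]$ has order $2$. Integrating by parts,
\[
[E_iu]_1^2=\|E_iu\|_0^2-\langle Au,E_i^2u\rangle+\langle[A,E_i]u,E_iu\rangle\lesssim\big([Au]_0+[u]_1\big)[E_iu]_1 .
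\]
This is the case $p=0$ of the inequality
\begin{equation}\label{Eeq}
[E_iu]_{p+1}\lesssim[Au]_p+[u]_{p+1}.
\end{equation}
For $p\ge1$, \eqref{Eeq} follows from \eqref{regeq} at rank $p-1$, applied to $E_iu$.

In a word of length $p+2$ containing some $E_i$, this letter can be moved to the right at the cost of an operator of order $p+1$. Such a word is therefore controlled by \eqref{Eeq}. A word in the $X_j$ alone is controlled by maximality, the identity $\Delta u=Au+\sum E_i^2u$, and \eqref{Eeq}. This proves \eqref{regeq}.

Now take any $u\in\bigcap_j\operatorname{dom}A^j$ and apply \eqref{regeq} to $\chi u$, with $\chi$ a cutoff function. For $U\Subset U'\Subset\Omega$ we get, with norms restricted to these sets,
\[
\rho^{p+2}[u]_{p+2,U}\lesssim\rho^p[\rho^2Au]_{p,U'}+\rho^{p+1}[u]_{p+1,U'} .
\]
Since $\rho[u]_1\lesssim\|u\|_0+\|\rho^2Au\|_0$, the lemma follows by induction.
\end{proof}

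\section{Long brackets up to the boundary of a ball}

Let $B(x,\rho)$ be the control ball. It consists of the endpoints of the curves $\gamma:[0,1]\to\Omega$ with
\begin{equation}\label{horiz}
\gamma(0)=x,\qquad\gamma'=\sum_j a_j\,\rho X_j(\gamma),\qquad\sup|a|<1 .
\end{equation}

\begin{proposition}\label{key}
Assume that $\Delta$ is maximal and that $(H_q)$ holds, with $q<n$. Let $\Omega'\Subset\Omega''\Subset\Omega$, let $r$ be given by $(H_q)$ on $\Omega''$, and put $k=r(r+3)$. There is $\rho_0>0$ such that, for $x\in\Omega'$, $\rho\le\rho_0$ and every $l\ge k$,
\[
\sup_{B(x,\rho)}w_{q+1}^l(\cdot,\rho)\lesssim\sup_{B(x,\rho)}w_{q+1}^k(\cdot,\rho).
\]
\end{proposition}

It is essential that the same ball appears on both sides. The proof occupies this section. All the curves used have Euclidean length $O(\rho)$, and we choose $\rho_0$ so that they stay in $\Omega''$.

Let $\delta$ be any number greater than the right hand side. We must show that $w_{q+1}^l(\cdot,\rho)\lesssim\delta$ on $B(x,\rho)$. On this ball, $w_{q+1}^l(\cdot,\rho)\le w_q^l(\cdot,\rho)\lesssim w_q(x,\rho)$ by Lemma \ref{shadow}. So we may assume that $\delta\le c\,w_q(x,\rho)$, with $c$ a small constant. Then $\eps=\delta/\rho\le1$.

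Let $d$ be the Riemannian distance defined by the family $(X_j,\eps\partial_i)$, and let $B_\eps(z,s)$ denote its balls. Put $\cB=B_\eps(x,\rho)$; it contains $B(x,\rho)$. By Lemma \ref{shadow} and \eqref{scal},
\begin{equation}\label{onB}
w_{q+1}^k(\cdot,\rho)\lesssim\delta,\qquad w_i(\cdot,\rho)\approx w_i(x,\rho)\quad(i\le q)\qquad\text{on }\cB .
\end{equation}
The \emph{depth} of $z\in\cB$ is $h(z)=\rho-d(x,z)$. We write $D_\xi(z,s)$ for the ball of radius $\xi$ of the metric of $\cY(s,\eps s)$.

\subsection{Charts at the scale of the depth}

Call a pair $(z,s)$ \emph{admissible} if $s\le\rho$ and $D_1(z,s)\subset\cB$. In that case $w_{q+1}^k(\cdot,s)\lesssim\eps s$ on $D_1(z,s)$, by \eqref{onB} and \eqref{scal}. By Lemma \ref{compare} and the choice of $k$, Proposition \ref{chart} applies to $\cY(s,\eps s)$ with $N=r+1$. We fix $L$ large enough to allow the frames used in \S\ref{slices}, and we fix $\eta$ accordingly.

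In such a chart the fields $sX_j$ and $\eps s\partial_i$ satisfy the assumptions of Proposition \ref{classical}. Indeed their brackets include the frame, and the Jacobian is comparable with a constant. So there is a fixed $\xi\in(0,1)$ such that $D_\xi(z,s)$ lies both in the core and in $B_\eps(z,s)$. Fix an integer $\nu\ge2^r/\xi$.

\begin{lemma}
If $h(z)\ge\nu s$, then $D_1(z,s)\subset B_\eps(z,\nu s)$. In particular $(z,s)$ is admissible.
\end{lemma}

\begin{proof}
If $s$ is small compared with $\eps$, the fields $s^{|I|}X_I$ with $|I|\ge2$ are much smaller than $\eps s$, and $D_1(z,s)\subset B_\eps(z,2s)$. So it suffices to pass from $s$ to $2s$.

Let $h(z)\ge2\nu s$. A point of $D_1(z,2s)$ is joined to $z$ by a curve of length less than $2^r$ for the metric of $\cY(s,\eps s)$. Cut it into $\nu$ arcs of length less than $\xi$, with endpoints $z=z_0,\dots,z_\nu$. If $j<\nu$ and $d(z,z_j)\le js$, then $h(z_j)\ge\nu s$. So $(z_j,s)$ is admissible, and $d(z_j,z_{j+1})<s$. By induction on $j$, $d(z,z_\nu)\le\nu s$.
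\end{proof}

For $z\in\cB$ put $s(z)=h(z)/\nu$. Let $S(z)$ be the core of a chart of $\cY(s(z),\eps s(z))$ at $z$. The next lemma holds for any choice of these charts.

\subsection{A test function}

\begin{lemma}\label{test}
There are a smooth function $u\ge0$ on $\Omega$ and a constant $a$, independent of $x,\rho,\delta$, with the following property. If $y\in\cB$ has depth $\theta\rho$, then for every word $\alpha$,
\[
u\gtrsim\theta^a\ \text{ on }S(y),\qquad\int_{\Omega''}|\rho^{|\alpha|}X^\alpha u|^2\lesssim\theta^{-rn}\,|S(y)| .
\]
\end{lemma}

\begin{proof}
Transport a fixed nonnegative bump function on $Q(\eta/2)$ by the chart at $x$, and call the result $f$. Then $\|f\|_0^2\approx|S(x)|$ and $\langle\rho^2Af,f\rangle\lesssim|S(x)|$. Put
\[
u=\phi(\rho^2A)f,\qquad\phi(\lambda)=\frac{e^{-\lambda}}{1+\lambda}.
\]
Then $u\ge0$ and $(1+\rho^2A)u=e^{-\rho^2A}f\ge0$. So $s^2Au+u\ge0$ for $s\le\rho$, and Proposition \ref{classical} b) gives
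\[
\frac1{|S(z)|}\int_{S(z)}u\lesssim\inf_{S(z)}u\qquad(z\in\cB).
\]
As $\phi$ is convex and decreasing, Jensen's inequality gives $\langle u,f\rangle\gtrsim|S(x)|$. Hence $u\gtrsim1$ on $S(x)$.

On a minimizing geodesic from $x$ to $y$, choose successive points $x=z_0,\dots,z_J=y$ with $d(z_j,z_{j+1})\le\xi s(z_j)/2$ and $J\lesssim1+\log(1/\theta)$. The ball $D_{\xi/2}(z_{j+1},s(z_{j+1}))$ lies in $S(z_j)\cap S(z_{j+1})$ and fills a fixed proportion of $S(z_{j+1})$. Thus $\inf_{S(z_{j+1})}u\gtrsim\inf_{S(z_j)}u$. The first inequality follows.

The functions $\lambda^j\phi(\lambda)$ are bounded, so Lemma \ref{reg} bounds the integral by a constant times $|S(x)|$. Finally, by Proposition \ref{chart} a), \eqref{onB} and \eqref{scal},
\[
|S(x)|\lesssim(w_1\cdots w_q)(x,\rho)\,\delta^{n-q}\lesssim\theta^{-rn}|S(y)| .\qedhere
\]
\end{proof}

\subsection{The next width, on average}\label{slices}

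\begin{lemma}\label{average}
There is a constant $a'$, independent of $l$, with the following property. If $y\in\cB$ has depth $\theta\rho$, the chart at $y$ can be chosen so that, for all $l\ge k$,
\[
\frac1{|S(y)|}\int_{S(y)}w_{q+1}^l(\cdot,\rho)\lesssim\theta^{-a'}\delta .
\]
\end{lemma}

\begin{proof}
Put $s=s(y)$, $\sigma=s/\rho=\theta/\nu$, $\delta'=\eps s=\sigma\delta$ and $W=w_q(y,s)$. If $W\le\delta'$, then on $S(y)$, by Lemma \ref{shadow},
\[
w_{q+1}^l(\cdot,\rho)\lesssim w_q(\cdot,\rho)\le\sigma^{-r}w_q(\cdot,s)\lesssim\sigma^{-r}\delta' ,
\]
and we are done. Assume now that $\kappa=\delta'/W<1$.

\emph{Two charts.} Let $Y_1,\dots,Y_q$ be fields $s^{|I|}X_I$, $|I|\le r$, which realize $\Lambda_q^r(y,s)$. Number the coordinates so that
\[
|\det(Y_1,\dots,Y_q,\partial_{q+1},\dots,\partial_n)(y)|\approx\Lambda_q^r(y,s).
\]
We have $w_{q+1}(y,s)\lesssim\delta'<W=w_q(y,s)$. So, for both $\delta''=\delta'$ and $\delta''=W$, the fields $Y_1,\dots,Y_q,\delta''\partial_{q+1},\dots,\delta''\partial_n$ have at $y$ a determinant comparable with the largest minor of $\cY(s,\delta'')$. By Lemma \ref{shadow}, on $D(y,s,W)$ we have
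\begin{equation}\label{big}
w_{q+1}^l(\cdot,s)\lesssim w_q(\cdot,s)\lesssim W,\qquad w_{q+1}^l(\cdot,\rho)\lesssim w_q(\cdot,\rho)\lesssim\sigma^{-r}W
\end{equation}
for every $l\ge r$. Hence Proposition \ref{chart} also applies to $\cY(s,W)$.

Let $\Psi$ be the resulting chart, with variables $t=(t',t'')\in\R^q\times\R^{n-q}$. The chart of $\cY(s,\delta')$ is then $\Psi(t',\kappa t'')$. Its core is the slab
\[
S=S(y)=\Psi\big(\{|t'|_\infty<\eta/2,\ |t''|_\infty<\kappa\eta/2\}\big).
\]

\emph{Vertical fields.} Put $V_J=\sigma^r\rho^{|J|}X_J$. By \eqref{big} and Lemma \ref{compare} at scale $\rho$, the field $\rho^{|J|}X_J$ is a bounded combination of members of $\cY(\rho,\sigma^{-r}W)$. Multiplying by $\sigma^r$, we get $|V_J|_{s,W}\lesssim1$ on $D(y,s,W)$, for every $J$.

The brackets of $V_J$ with the frame obey the same bound. Indeed $[Y_i,V_J]$ is a bounded combination of fields $V_{J'}$, and $[W\partial_i,V_J]$ is $W$ times a bounded field. It follows that $\Psi^*V_J$ is bounded in $C^1$.

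The matrix of the $t'$-components of $\Psi^*Y_1,\dots,\Psi^*Y_q$ is within $1/2$ of the identity. So we can write
\[
\Psi^*V_J=\sum_{i\le q}c_{J,i}\,\Psi^*Y_i+b_J\cdot\partial_{t''},
\]
with $c_{J,i}$ and $b_J$ bounded in $C^1$. Each $\partial\Psi/\partial t_i$ is a bounded combination of the frame. Therefore, at $\Psi(t)$, the Euclidean distance from $V_J$ to the span of $Y_1,\dots,Y_q$ is $\lesssim W|b_J(t)|$. By the min-max principle,
\begin{equation}\label{minmax}
\sigma^r\,w_{q+1}^l(\Psi(t),\rho)\lesssim W\sum_{|J|\le l}|b_J(t)| .
\end{equation}

\emph{Slices.} Apply Lemma \ref{flow} to $b_J$ and $u\circ\Psi$ on each slice $t'=\text{const}$, and integrate in $t'$. Since $\Psi$ is injective and its Jacobian is comparable with a constant, Lemma \ref{test} gives
\[
\theta^{2a}\int_S|b_J|\circ\Psi^{-1}\lesssim\kappa\int_{\Omega''}\Big(u^2+|V_Ju|^2+\sum_{i\le q}|Y_iu|^2\Big)\lesssim\kappa\,\theta^{-rn}|S| .
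\]
As $W\kappa\le\delta$, \eqref{minmax} yields the lemma, with $a'=r+rn+2a$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of \ref{key}]
On $\cB$, consider the Lipschitz functions
\[
F_l=\delta+\frac{\Lambda_{q+1}^l(\cdot,\rho)}{\Lambda_q^r(x,\rho)},\qquad l\ge k .
\]
They increase with $l$. By \eqref{onB} and $(H_q)$, we have $F_l\approx\delta+w_{q+1}^l(\cdot,\rho)$. By \eqref{der}, the derivative of $F_l$ along any member of $\cY(\rho,\delta)$ is $\lesssim F_{l+r}$. So $|\nabla F_l|\lesssim F_{l+r}$ in the chart at $y$.

On a cube, $W^{1,p}\subset L^{p'}$ when $1/p-1/p'=1/(n+1)$. Using this $n+1$ times, and then Lemma \ref{average}, we obtain for all $l$
\begin{equation}\label{point}
F_l(y)\lesssim\frac1{|S(y)|}\int_{S(y)}F_{l+(n+1)r}\lesssim\Big(\frac{h(y)}\rho\Big)^{-a'}\delta .
\end{equation}
Increasing $a'$, we may assume that it is not an integer.

Let $\gamma$ be as in \eqref{horiz}. Then $h(\gamma(\tau))\ge(1-\tau)\rho$, so $F_l(\gamma(\tau))\lesssim(1-\tau)^{-a'}\delta$ for all $l$. By \eqref{der}, we also have $|\frac d{d\tau}F_l(\gamma)|\lesssim F_{l+1}(\gamma)$. Integrating from $\tau=0$ replaces $a'$ by $\max(a'-1,0)$, again for all $l$. Since $a'$ does not depend on $l$, finitely many repetitions give $F_l(\gamma(1))\lesssim\delta$.
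\end{proof}

\section{Proof of the theorem}

\subsection{Maximality implies finite type}

Assume that $\Delta$ is maximal. We show that $(H_q)$ implies $(H_{q+1})$. Keep the notation of Proposition \ref{key}, fix $x\in\Omega'$, and put
\[
\Lambda^l=\Lambda_{q+1}^l,\qquad \mu(\rho)=\sup_{B(x,\rho)}\Lambda^k(\cdot,\rho).
\]
On $B(x,\rho)$ we have $\Lambda^l(\cdot,\rho)\approx\Lambda_q^r(x,\rho)\,w_{q+1}^l(\cdot,\rho)$, by Lemma \ref{shadow} and $(H_q)$. So Proposition \ref{key} reads
\begin{equation}\label{markov}
\sup_{B(x,\rho)}\Lambda^l(\cdot,\rho)\lesssim\mu(\rho)\qquad(l\ge k,\ \rho\le\rho_0).
\end{equation}

\emph{Doubling.} Along a curve \eqref{horiz}, the derivative of $\Lambda^k(\cdot,\rho)$ is $\lesssim\mu(\rho)$, by \eqref{der} and \eqref{markov}. Also $\gamma(\tau)\in B(x,\tau\rho)$. Hence, for a fixed small $c>0$,
\[
\mu((1-c)\rho)\ge\tfrac12(1-c)^{(q+1)k}\mu(\rho).
\]
Since $\mu$ is increasing, there is an integer $N$, independent of $x$, such that
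\[
\mu(t\rho_0)\gtrsim t^N\mu(\rho_0)\qquad(0<t\le1).
\]

\emph{Taylor expansion.} Integrate \eqref{der} $N+1$ times along a curve \eqref{horiz} with $\rho=\rho_0$, up to time $t$, and bound the remainder by \eqref{markov}. We get
\[
\mu(t\rho_0)\le\sup_{B(x,t\rho_0)}\Lambda^k(\cdot,\rho_0)\lesssim\Lambda^{k+N}(x,\rho_0)+t^{N+1}\mu(\rho_0).
\]
For a fixed small $t$, the last two displays give $\mu(\rho_0)\lesssim\Lambda^{k+N}(x,\rho_0)$. By \eqref{markov},
\[
\Lambda^l(x,\rho_0)\lesssim\Lambda^{k+N}(x,\rho_0)\qquad\text{for all $l$ and all }x\in\Omega'.
\]

Thus every exterior product of $q+1$ brackets is dominated by those whose total length is at most $r'=(q+1)(k+N)$. A product with a factor longer than $r'$ carries a power of $s$ higher than $r'$. So $\Lambda^l(x,s)\lesssim\Lambda^{r'}(x,s)$ for all $s\le1$, and $(H_{q+1})$ holds.

By induction, $(H_n)$ holds. Lemma \ref{compare}, with $s=1$ and $\delta\to0$, then shows that on $\Omega'$ each $X_J$ is a combination with bounded coefficients of the $X_I$, $|I|\le r$.\qed

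\subsection{Finite type implies maximality}

Shrinking $\Omega$, assume that b) holds on $\Omega$ with an integer $r$, and let $U\Subset\Omega$. For $s\le1$ and $\eps\le1$, all the iterated brackets of $\cY(s,\eps s)$ have bounded norm for the metric of that family. For $s\le s_0$, Proposition \ref{chart} therefore gives charts at all points near $\overline U$, with bounds in every $C^N$.

Take a maximal set of points of $U$ whose mutual distances, for this metric, are at least a small constant. Their cores cover $U$. If $\eta$ is small enough, a packing argument in one chart shows that the images of their charts have bounded overlap. Apply Proposition \ref{classical} c) to $s^2A$ in each chart, and sum. For every operator $R$ of order $p$ with coefficients supported in $U$, and for some $N$, we obtain
\[
s^p\|Rv\|_0\lesssim\sum_{i\le N}\|(s^2A)^iv\|_0\qquad\Big(v\in\bigcap_j\operatorname{dom}A^j\Big).
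\]

The rest is an almost orthogonality argument in the manner of Cotlar and Stein. Let $u\in C_c^\infty(U)$, and let $u_j$ be its spectral component where $4^j\le1+A<4^{j+1}$. Taking $s=2^{-j}s_0$ gives $\|Ru_j\|_0\lesssim2^{pj}\|u_j\|_0$. Let $p\ge1$, and apply this to $(1+A)^pR^*R$, which has order $4p$. For $i\ge j$,
\[
|\langle Ru_j,Ru_i\rangle|\le4^{-pi}\|(1+A)^pR^*Ru_j\|_0\,\|u_i\|_0\lesssim2^{-3p(i-j)}\big(2^{pj}\|u_j\|_0\big)\big(2^{pi}\|u_i\|_0\big).
\]
Summing, $\|Ru\|_0^2\lesssim\langle(1+A)^pu,u\rangle$. Take $R=\chi X^\alpha$, with $\chi\in C_c^\infty(U)$ equal to $1$ near a given compact set $K$, and let $\eps\to0$. For $u$ supported in $K$,
\begin{equation}\label{riesz}
\|u\|_p^2\lesssim\langle(1+\Delta)^pu,u\rangle .
\end{equation}
Integration by parts gives $\langle(1+\Delta)^pv,v\rangle\lesssim\|v\|_p^2$. With $v=(1+\Delta)u$, \eqref{riesz} at rank $p+2$ now yields \eqref{weak}.\qed

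\section{Applications}

\subsection{Leaves and H\"ormander's condition}

\begin{corollary}\label{leaves}
If $\Delta$ is maximal, the tangent space at any point to the orbit of the $X_j$ is spanned by their brackets, of locally bounded length.
\end{corollary}

\begin{proof}
Let $V$ be a bracket. By finite type, the vectors $((e^{-\tau V})_*X_I)(x)$, $|I|\le r$, solve for small $\tau$ a linear differential system with bounded measurable coefficients. So their span does not depend on $\tau$. The distribution spanned by the brackets is thus invariant under their flows, and Sussmann's orbit theorem \cite{Su} identifies it with the tangent distribution of the orbits.
\end{proof}

\begin{corollary}\label{horm}
The following are equivalent.
\begin{enumerate}
\item The brackets of the $X_j$ span $TM$.
\item $\Delta$ is maximal and hypoelliptic.
\item $\Delta$ is maximal and the orbits of the $X_j$ are open.
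\end{enumerate}
\end{corollary}

\begin{proof}
Condition a) implies finite type, hence maximality. It implies hypoellipticity by \cite{Ho}, and it makes the orbits open by Chow's theorem. Corollary \ref{leaves} gives c)$\Rightarrow$a).

It remains to see that $\Delta$ is not hypoelliptic if some orbit $\Sigma$ has dimension less than $n$. The argument is classical (cf.\ \cite{De}). If $\Sigma=\{x\}$, then $\Delta\delta_x=0$. Otherwise, take a small coordinate ball $V$ of $\Sigma$, on which some $X_j$ does not vanish. We have $(\Delta\varphi)|_V=\cL(\varphi|_V)$, where $\cL$ is a sum of squares on $V$ plus a combination of the $X_j$.

The constant $c$ in the Poincar\'e inequality $\|\psi\|_{L^2}\le c\sum_j\|X_j\psi\|_{L^2}$, $\psi\in C_c^\infty(V)$, is small when $V$ is small. The Lax--Milgram lemma then gives $w\in L^2(V)$ with $\cL^t(1+w)=0$ and $\|w\|_{L^2}<\|1\|_{L^2}$. The measure with density $1+w$ on $V$ is a nonzero singular solution of $\Delta$ on an open subset of $M$.
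\end{proof}

\subsection{Existence of a pseudodifferential calculus}

\begin{corollary}
Let $M$ be compact. Let $(\Psi^p)_{p\in\mathbb Z}$ be a filtered unital algebra of operators on $C^\infty(M)$ such that:
\begin{itemize}
\item the elements of $\Psi^0$ are bounded in $L^2$, and the $X_j$ and $X_j^*$ lie in $\Psi^1$;
\item there is $P\in\Psi^{-2}$ with $R=1-P\Delta\in\Psi^{-1}$.
\end{itemize}
Then the family $(X_j)$ is of finite type.
\end{corollary}

\begin{proof}
If $T\in\Psi^p$, then $T=\sum_j(TPX_j^*)X_j+TR$, where $TPX_j^*$ and $TR$ lie in $\Psi^{p-1}$. By induction, $\|Tu\|_0\lesssim\|u\|_p$ for $p\ge0$. For $|\alpha|=p+2$, the identity $X^\alpha=(X^\alpha P)\Delta+X^\alpha R$ then gives \eqref{weak}.
\end{proof}

\subsection{Examples and remarks}

\begin{examples}
In each case $X_1=\partial_x$ and $X_2=a\,\partial_y$. Up to sign, the only other nonzero brackets are the fields $(\partial_x^ja)\partial_y$.
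\begin{enumerate}
\item Let $a=e^{-1/x^2}$ on $\R^2$. The Laplacian is hypoelliptic \cite{Fe}. It is not maximal, by Corollary \ref{horm}.

\item \emph{The coefficients cannot be required to be smooth.} Let $a=e^{-1/z^2}e^{x\sin(1/z)}$ on $\R^3$. Then $\partial_x^ja=\sin^j(1/z)\,a$, so the family is of finite type and $\Delta$ is maximal. If the brackets generated a finitely generated module near $0$, we would have $\sin^p(1/z)=\sum_{j<p}c_j(z)\sin^j(1/z)$ with smooth $c_j$. Letting $z\to0$ gives $t^p=\sum_{j<p}c_j(0)t^j$ on $[-1,1]$, which is absurd. So this Laplacian is covered neither by \cite{AS2} nor by \cite{AMY}.

\item \emph{The estimate for $p=0$ does not imply the others.} Let $a=e^{-1/z^2}(2+z\sin(x/z))$ for $|z|<1$. Since $|\partial_xa|\le a$, integration by parts gives
\[
\|\Delta u\|_0^2\ge\|X_1^2u\|_0^2+\|X_2^2u\|_0^2+\|X_2X_1u\|_0^2-4\|X_2u\|_0^2 ,
\]
and $|[X_1,X_2]u|\le|X_2u|$. So the estimate holds for $p=0$. But for $j\ge1$ the amplitude of $\partial_x^ja$ is $|z|^{1-j}e^{-1/z^2}$, so finite type fails.
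\end{enumerate}
\end{examples}

\begin{remarks}
\begin{enumerate}
\item Finite type depends only on the module generated by the $X_j$. Hence maximality depends neither on the choice of generators nor on the density.

\item Suppose that the $X_j$ belong to a singular foliation $\cF$. They lift to the source fibers of its holonomy groupoid. These fibers are manifolds \cite{Deb}, and their tangent spaces are the fibers $\cF_x$. By Corollary \ref{horm} and \cite[Prop.~1.5]{AS1}, the brackets of the $X_j$ generate $\cF$ if and only if all the lifted Laplacians are maximal and hypoelliptic.

\item Lemma \ref{test} relies on positivity and on the elliptic Harnack inequality. We have not proved the converse for operators with a drift, nor for the general polynomials in the $X_j$ considered in \cite{HN,AMY}.
\end{enumerate}
\end{remarks}

\begin{thebibliography}{NSW}\small
\bibitem[AMY]{AMY} I. Androulidakis, O. Mohsen, R. Yuncken, A pseudodifferential calculus for maximally hypoelliptic operators and the Helffer--Nourrigat conjecture, arXiv:2201.12060.
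\bibitem[AS1]{AS1} I. Androulidakis, G. Skandalis, The holonomy groupoid of a singular foliation, J. Reine Angew. Math. 626 (2009).
\bibitem[AS2]{AS2} I. Androulidakis, G. Skandalis, Pseudodifferential calculus on a singular foliation, J. Noncommut. Geom. 5 (2011).
\bibitem[BBP]{BBP} M. Bramanti, L. Brandolini, M. Pedroni, Basic properties of nonsmooth H\"ormander's vector fields and Poincar\'e's inequality, Forum Math. 25 (2013); arXiv:0809.2872.
\bibitem[Ch]{Ch} M. Christ, Hypoellipticity in the infinitely degenerate regime, in Complex Analysis and Geometry, de Gruyter, 2001.
\bibitem[Deb]{Deb} C. Debord, Longitudinal smoothness of the holonomy groupoid, C. R. Math. 351 (2013).
\bibitem[Der]{De} M. Derridj, Un probl\`eme aux limites pour une classe d'op\'erateurs du second ordre hypoelliptiques, Ann. Inst. Fourier 21 (1971).
\bibitem[ERS]{ERS} A. F. M. ter Elst, D. W. Robinson, A. Sikora, Riesz transforms and Lie groups of polynomial growth, J. Funct. Anal. 162 (1999).
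\bibitem[Fe]{Fe} V. S. Fedi\u\i, On a criterion for hypoellipticity, Math. USSR Sb. 14 (1971).
\bibitem[FP]{FP} C. Fefferman, D. H. Phong, Subelliptic eigenvalue problems, in Conference on Harmonic Analysis in Honor of Antoni Zygmund, Wadsworth, 1983.
\bibitem[HN]{HN} B. Helffer, J. Nourrigat, Hypoellipticit\'e maximale pour des op\'erateurs polyn\^omes de champs de vecteurs, Birkh\"auser, 1985.
\bibitem[Ho]{Ho} L. H\"ormander, Hypoelliptic second order differential equations, Acta Math. 119 (1967).
\bibitem[Je]{Je} D. Jerison, The Poincar\'e inequality for vector fields satisfying H\"ormander's condition, Duke Math. J. 53 (1986).
\bibitem[Ko]{Ko} J. J. Kohn, Pseudo-differential operators and hypoellipticity, Proc. Sympos. Pure Math. 23 (1973).
\bibitem[NSW]{NSW} A. Nagel, E. M. Stein, S. Wainger, Balls and metrics defined by vector fields I, Acta Math. 155 (1985).
\bibitem[RS]{RS} L. P. Rothschild, E. M. Stein, Hypoelliptic differential operators and nilpotent groups, Acta Math. 137 (1976).
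\bibitem[Sa]{Sa} L. Saloff-Coste, Aspects of Sobolev-Type Inequalities, Cambridge University Press, 2002.
\bibitem[SS]{SS} B. Stovall, B. Street, Coordinates adapted to vector fields: canonical coordinates, Geom. Funct. Anal. 28 (2018).
\bibitem[St1]{St1} B. Street, Multi-parameter Carnot--Carath\'eodory balls and the theorem of Frobenius, Rev. Mat. Iberoam. 27 (2011).
\bibitem[St2]{St2} B. Street, Maximal Subellipticity, de Gruyter, 2023.
\bibitem[Su]{Su} H. J. Sussmann, Orbits of families of vector fields and integrability of distributions, Trans. Amer. Math. Soc. 180 (1973).
\bibitem[TW]{TW} T. Tao, J. Wright, $L^p$ improving bounds for averages along curves, J. Amer. Math. Soc. 16 (2003).
\bibitem[Yo]{Yo} J. A. Yorke, Periods of periodic solutions and the Lipschitz constant, Proc. Amer. Math. Soc. 22 (1969).
\end{thebibliography}

\end{document}
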